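# The volume of a random simplex in an arbitrary convex body

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the high-dimensional law of the volume of a random simplex in an arbitrary convex body. Up to a polynomially small error, it depends on the body only through its covariance determinant and its thin-shell variance. This gives a central limit theorem with a sharp Berry–Esseen constant, and an asymptotic formula for the expected volume. The same proof answers a question of Nguyen and Vu on the law of the determinant of a matrix with independent entries.

## 1. Introduction

Let $V$ be the volume of the convex hull of $d+1$ independent points drawn from a log-concave law $\nu$ on $\mathbb R^d$, for example the uniform law on a convex body. Finding $\mathbb EV$ is the problem of Sylvester and Klee [10]. We study it, and the law of $V$, as $d\to\infty$. Since $d!\,V$ is the absolute determinant of a matrix with independent rows, this is also a question about random determinants.

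### Previous results

*Simplices.* For rotationally invariant laws the volume can be studied through exact products of independent variables; see Grote–Kabluchko–Thäle [6] and Heiny–Johnston–Prochno [7]. Zhao [14] found the sharp Kolmogorov asymptotics for the beta product of the spherical model.

Alonso-Gutiérrez et al. [1] proved a central limit theorem for $\log V$ when the coordinates are i.i.d., symmetric and subexponential. They also treated simplices pinned at the origin in $\ell_p$-balls, with rate $(\log d)^{-1/3+o(1)}$. Both proofs reduce to matrices with independent entries.

For a general body, $\mathbb EV^2$ is explicit, and reverse Hölder inequalities determine $\mathbb EV$ up to a factor $C^d$ (see [3]). To my knowledge, neither an asymptotic formula for $\mathbb EV$ nor a central limit theorem was known in general.

*Independent entries.* Girko's logarithmic law states that $(\log\det A^2-\log(n-1)!)/\sqrt{2\log n}$ is asymptotically standard normal. Nguyen and Vu [12] proved it with rate $(\log n)^{-1/3+o(1)}$. They asked whether another centering and scaling gives a polynomial rate. Bao, Pan and Zhou [2] proved the law under four moments.

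The best rates are due to Liu, Shao, Shi and Xu [11]. Under four moments they obtain $O((\log n)^{-1/2})$. For entries with bounded densities and exact standardization they obtain $O((\log n)^{-3/2})$. Gaussian entries attain these orders.

For i.i.d. entries with all moments, Cipolloni and Landon [4] found the asymptotics of $\mathbb E|\det A|^z$ for $z$ in a thin rectangle along the positive axis, including the fourth-cumulant factor. Their range of Fourier frequencies is bounded, whereas a polynomial rate requires frequencies up to a power of $n$.

### New results

Write $d_{\rm K}$ for Kolmogorov distance, $Z$ for a standard normal variable, $\Phi,\phi$ for its distribution function and density, and $\gamma$ for Euler's constant. Put
$$c_0=\gamma+\log 4\pi-3=0.1082\ldots$$

**Theorem 1.** Let $\nu$ be log-concave on $\mathbb R^d$ with nonsingular covariance $\Sigma$. For $p\sim\nu$, put $\sigma_\nu^2=d^{-1}\operatorname{Var}|\Sigma^{-1/2}(p-\mathbb Ep)|^2$. Uniformly in $\nu$, as $d\to\infty$,
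$$\mathbb EV=\bigl(1+O(d^{-1/45})\bigr)\,e^{(2-\sigma_\nu^2)/8}\Bigl(\frac{2d}{\pi}\Bigr)^{1/4}\sqrt{\frac{\det\Sigma}{d!}},$$
$$d_{\rm K}\Bigl(\frac{\log(d!\,V^2/\det\Sigma)}{\sqrt{2\log d}},Z\Bigr)=\frac{\sigma_\nu^2+c_0}{4\sqrt{\pi\log d}}+O\Bigl(\frac1{\log d}\Bigr).$$

For example, for a simplex of volume one, Dirichlet moments give
$$\sigma_\nu^2=\frac{4(d+1)^2}{(d+3)(d+4)},\qquad \det\Sigma=\frac{d!^2}{(d+1)^{d+1}(d+2)^d}.$$
Hence $\mathbb EV\sim\sqrt2\,e^{-7/4}(ed)^{-d/2}$.

Theorem 1 follows from three results on determinants. Fix $M\ge1$ and $0<\delta\le2$. Let $A$ be an $n\times n$ matrix with independent rows $X_1,\dots,X_n$, not necessarily identically distributed. Each row is of one of two types, where *isotropic* means centered with identity covariance.

* **(LC)** The row is isotropic and log-concave, or it equals $(1,X')$ with $X'$ isotropic and log-concave in $\mathbb R^{n-1}$.
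* **(IND)** The coordinates are independent, with mean $0$, variance $1$ and $(4+\delta)$-th absolute moment at most $M$.

In both cases $\mathbb EX_kX_k^{\mathsf T}=I$. Put
$$\sigma_k^2=\frac{\operatorname{Var}|X_k|^2}{n},\qquad \sigma^2=\frac1n\sum_k\sigma_k^2,\qquad W=\log\det A^2\in[-\infty,\infty).$$
With $b_k\sim\operatorname{Beta}(\frac k2,\frac{n-k}2)$ and $Z$ all independent, define
$$W^*=n\log n+\sum_{k=1}^{n-1}\log b_k+\sigma Z-\frac{\sigma^2}{2}.$$
Constants below may depend on $M$ and $\delta$. They do not if all rows are (LC).

**Theorem 2.** $d_{\rm K}(W,W^*)\le Cn^{-c}$ for some $c>0$.

**Theorem 3.** If all rows are (LC), then for each $s>0$ and $c<1/(36+16s)$,
$$\mathbb E|\det A|^{2s}=\bigl(1+O_{s,c}(n^{-c})\bigr)\,e^{(\sigma^2-2)s(s-1)/2}\prod_{k=1}^n\frac{2^s\,\Gamma(k/2+s)}{\Gamma(k/2)}.$$

**Theorem 4.** Put
$$\mu=\log(n-1)!-\frac{\sigma^2+c_0}2,\quad v=2\log n+2\gamma+\frac{\pi^2}4+\sigma^2,\quad \mathcal A=\frac{4\pi^2}3+7\zeta(3).$$
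Uniformly in $x$,
$$\mathbb P\Bigl(\frac{W-\mu}{\sqrt v}\le x\Bigr)=\Phi(x)+\frac{\mathcal A}{6v^{3/2}}(x^2-1)\phi(x)+O(v^{-2}).\tag{1}$$
Let $C_*=\mathcal A/(24\sqrt\pi)$, and let $\alpha_0=0.5569\ldots$ solve $\alpha=2e^{-1-\alpha/2}$. Then:

1. $d_{\rm K}\Bigl(\dfrac{W-\log(n-1)!}{\sqrt{2\log n}},Z\Bigr)=\dfrac{\sigma^2+c_0}{4\sqrt{\pi\log n}}+O\Bigl(\dfrac1{\log n}\Bigr)$.
2. $d_{\rm K}\bigl((W-\mu)/\sqrt v,Z\bigr)\sim C_*(\log n)^{-3/2}$.
3. $\inf_{a\in\mathbb R,\,b>0}d_{\rm K}\bigl((W-a)/b,Z\bigr)\sim\alpha_0C_*(\log n)^{-3/2}$.

Thus the answer to Nguyen and Vu's question is negative for *every* entry law with $4+\delta$ moments, including random signs. The best possible error has the universal constant $\alpha_0C_*=0.2824\ldots$. By Theorem 2, a polynomial rate does hold once the normal law is replaced by that of $W^*$.

For (IND) rows we assume slightly more moments than [11], but no density. The polynomial exponents are not optimized.

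### Method

We follow the scheme of Zhao [14], where $C_*$ was obtained for the spherical model: keep the exact beta product, retain signed cumulants, and control the characteristic function beyond the Taylor range.

Here there is no exact product, and the Gram–Schmidt heights are dependent. We show that the product formula nevertheless holds approximately, up to polynomially large frequencies. The main new step is Lemma 6, a contraction argument for the Gram–Schmidt projections.

## 2. Conventions and estimates for one row

Throughout, $n$ is sufficiently large. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the Hilbert–Schmidt norm and inner product, $\|\cdot\|_q$ for the $L^q$ norm, and $G$ for a standard Gaussian vector in $\mathbb R^n$. The symbol $\Lambda$ denotes a factor $C(\log n)^C$ that may change from line to line.

We treat two regimes simultaneously.

* **Regime A** (for Theorem 2): $s=0$ and $q=r=2+\delta/2$.
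* **Regime B** (for Theorem 3): all rows are (LC), $s>0$ is fixed, $r=3$ and $q=\log^4n$.

We use three results from the literature.

* **Klartag [8].** An isotropic log-concave $X\in\mathbb R^n$ satisfies $\operatorname{Var}f(X)\le\rho\,\mathbb E|\nabla f(X)|^2$ for locally Lipschitz $f$, with $\rho=C\log n$.
* **Klartag–Lehec [9].** It also satisfies $\operatorname{Var}|X|^2\le Cn$. Hence $\sigma_k^2\le C$ for both types of row.
* **Rio [13].** If $q\ge2$, $S,D\in L^q$ and $\mathbb E[D\mid S]=0$, then
$$\|S+D\|_q^2\le\|S\|_q^2+(q-1)\|D\|_q^2.\tag{2}$$

Let $X=(x_1,\dots,x_n)$ be an (LC) row, and let $J$ be the coordinate projection onto its nonconstant coordinates. We need a Stein kernel, constructed as in Courtade–Fathi–Pananjady [5].

Consider $C^1$ functions $f$ such that $f$ and $\nabla f$ grow polynomially. For a nonconstant coordinate $x_i$, the Poincaré inequality gives
$$|\mathbb E\,x_if(X)|\le\sqrt\rho\,\bigl\||J\nabla f(X)|\bigr\|_2 .$$
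The Riesz representation theorem therefore gives a matrix $\tau=\tau(X)=J\tau J$ with
$$\mathbb E\,(JX)_if(X)=\sum_j\mathbb E\,\tau_{ij}\,\partial_jf(X),\qquad \mathbb E\tau=J,\qquad \mathbb E\|\tau\|^2\le\rho n.\tag{3}$$

**Lemma 5.** There is $1\le L\le\Lambda$ such that every row $X$ satisfies
$$\|X^{\mathsf T}BX-\operatorname{tr}B\|_q\le L\|B\|\quad\text{for all symmetric }B.\tag{4}$$
For (LC) rows, (4) holds for every $q\ge2$ with $L=4q^2\rho$. Moreover, the tensor $\Theta=\mathbb EX^{\otimes4}-\mathbb EG^{\otimes4}$ satisfies $\|\Theta\|\le\Lambda\sqrt n$.

*Proof.* For (IND), apply (2) repeatedly to $\sum_iB_{ii}(x_i^2-1)$ and to $\sum_jx_j\sum_{i<j}B_{ij}x_i$. This gives (4), since $2q=4+\delta$. The only nonzero entries of $\Theta$ are $\Theta_{iiii}=\mathbb Ex_i^4-3$.

For (LC), let $g$ be a centered function of $X$. The Poincaré inequality for $|g|^{q/2}$ and Hölder's inequality give
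$$\|g\|_q^2\le\|g\|_{q/2}^2+\tfrac14q^2\rho\,\bigl\||\nabla g|\bigr\|_q^2 .$$
Iterating until the exponent is at most $2$ gives $\|g\|_q\le q\sqrt\rho\,\||\nabla g|\|_q$. Apply this first to $|BX|-\mathbb E|BX|$, using $\mathbb E|BX|\le\|B\|$, and then to the centered quadratic form. This proves (4).

If $x_i$ is nonconstant, (3) gives
$$\Theta_{ijkl}=\operatorname{Cov}(\tau_{ij},x_kx_l)+\operatorname{Cov}(\tau_{ik},x_jx_l)+\operatorname{Cov}(\tau_{il},x_jx_k).$$
By (4) and duality, $\sum_{k,l}\operatorname{Cov}(\tau_{ij},x_kx_l)^2\le L^2\,\mathbb E\tau_{ij}^2$. So these entries have total square at most $9L^2\rho n$. By symmetry this covers every entry, except $\Theta_{1111}=-2$ when $x_1\equiv1$. ∎

## 3. The Gram–Schmidt projections equidistribute

We use Girko's method of perpendiculars, revealing the rows in the order $X_n,\dots,X_1$. Let $\mathcal F_k$ be generated by $X_{k+1},\dots,X_n$, and write $\mathbb E_k=\mathbb E[\,\cdot\mid\mathcal F_k]$. Starting from $P_n=I$, define
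$$Y_k=|P_kX_k|^2,\qquad u_k=P_kX_k/\sqrt{Y_k},\qquad P_{k-1}=P_k-u_ku_k^{\mathsf T}.$$
If $Y_k=0$, take for $u_k$ any measurably chosen unit vector in the range of $P_k$.

Then $P_k$ is an $\mathcal F_k$-measurable orthogonal projection of rank $k$. Also $\mathbb E_kY_k=k$ and $\det A^2=\prod_kY_k$. Put
$$K=\lceil n^{1/(18+8s)}\rceil,\qquad \Omega_k=\{Y_j\ge j/2\text{ for all }j>k\}\in\mathcal F_k .$$
For large $n$ we have $K\ge qL^4$. By (4) and Markov's inequality,
$$\mathbb P(\Omega_K^c)\le\sum_{j>K}\Bigl(\frac{2L}{\sqrt j}\Bigr)^q\le\begin{cases}\Lambda K^{1-r/2}&\text{in regime A},\\ e^{-q}&\text{in regime B}.\end{cases}\tag{5}$$

**Lemma 6.** For $K\le k\le n$ and every deterministic symmetric $B$,
$$\Bigl\|\mathbf 1_{\Omega_k}\bigl\|P_kBP_k-\tfrac{\operatorname{tr}B}{n}P_k\bigr\|\Bigr\|_q\le\Lambda\frac kn\|B\|,\tag{6}$$
$$\bigl\|\mathbf 1_{\Omega_k}\langle B,P_k-\tfrac knI\rangle\bigr\|_q\le\Lambda\frac{\sqrt k}{n}\|B\|.\tag{7}$$

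*Proof.* Put $m_k=\operatorname{tr}(P_kB)/k$ and $H_k=P_kBP_k-m_kP_k$. The matrix $H_{k-1}$ is the traceless part of $P_{k-1}H_kP_{k-1}$ on the range of $P_{k-1}$. Therefore
$$m_{k-1}=m_k-\frac{u_k^{\mathsf T}H_ku_k}{k-1},\qquad \|H_{k-1}\|^2\le\|H_k\|^2-2|H_ku_k|^2+(u_k^{\mathsf T}H_ku_k)^2.\tag{8}$$
The right side of the inequality equals $\|P_{k-1}H_kP_{k-1}\|^2$.

Let $w_k=1/Y_k$ if $Y_k\ge k/2$, and $w_k=0$ otherwise. In both cases $|w_k-1/k|\le2|Y_k-k|/k^2$. Thus
$$0\le w_k\le2/k,\qquad \bigl(\mathbb E_k|w_k-1/k|^2\bigr)^{1/2}\le2Lk^{-3/2}.\tag{9}$$

*Contraction of $H_k$.* Condition on $\mathcal F_k$. If $H_k=0$ then $H_{k-1}=0$, so by homogeneity assume $\|H_k\|=1$. Put
$$R=X_k^{\mathsf T}H_k^2X_k,\qquad Q=X_k^{\mathsf T}H_kX_k,\qquad \xi=w_kR-\tfrac12(w_kQ)^2 .$$
By (8), $0\le\xi\le\frac12$ and
$$\mathbf 1_{\{Y_k\ge k/2\}}\|H_{k-1}\|\le\sqrt{1-2\xi}\le1-\xi.$$
Conditionally, $\mathbb ER=1$ and $\mathbb EQ=0$, while (4) gives $\|R\|_q\le2L$ and $\|Q\|_q\le L$. By (9),
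$$\mathbb E_k\xi\ge\frac1k-\frac{6L^2}{k^{3/2}},\qquad (\mathbb E_k\xi^q)^{1/q}\le\frac{4L}k .$$
Now (2) gives
$$\bigl(\mathbb E_k(1-\xi)^q\bigr)^{1/q}\le\exp\Bigl(-\frac1k+\frac{6L^2}{k^{3/2}}+\frac{128\,qL^2}{k^2}\Bigr).$$
Since $K\ge qL^4$, the last two terms have bounded sum over $k>K$. Iterating from $\|H_n\|\le\|B\|$ yields
$$\bigl\|\mathbf 1_{\Omega_k}\|H_k\|\bigr\|_q\le C\frac kn\|B\|.\tag{10}$$

*The trace.* On $\Omega_k$ we have $m_n-m_k=\sum_{j>k}\Delta_j$, where
$$\Delta_j=\mathbf 1_{\Omega_j}\,\frac{w_j\,X_j^{\mathsf T}H_jX_j}{j-1}.$$
By (4), (9) and (10), $\|\Delta_j\|_q\le CL\|B\|/(nj)$.

Since $\operatorname{tr}H_j=0$, we may replace $w_j$ by $w_j-1/j$ in $\mathbb E_j\Delta_j$. Cauchy–Schwarz then gives $\|\mathbb E_j\Delta_j\|_q\le CL^2\|B\|/(nj^{3/2})$.

Apply (2) to the martingale differences $\Delta_j-\mathbb E_j\Delta_j$, and the triangle inequality to the remaining terms. We obtain
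$$\|\mathbf 1_{\Omega_k}(m_k-m_n)\|_q\le C(\sqrt q\,L+L^2)\frac{\|B\|}{n\sqrt k}.$$
This is (7). Together with (10), it gives (6). ∎

## 4. The conditional law of one height

For large $k$ we need only the conditional variance of $Y_k$. Put $\kappa_k=\sigma_k^2-2$.

**Lemma 7.** For $k\ge K$,
$$\Bigl\|\mathbf 1_{\Omega_k}\Bigl(\mathbb E_k(Y_k-k)^2-2k-\kappa_k\frac{k^2}n\Bigr)\Bigr\|_{q/2}\le\Lambda\frac{k}{\sqrt n}.$$

*Proof.* View the tensor $\Theta$ of the row $X=X_k$ as a self-adjoint operator on symmetric matrices:
$$\langle B,\Theta B\rangle=\operatorname{Var}(X^{\mathsf T}BX)-2\|B\|^2.$$
Its operator norm is at most $L^2+2$, and $\langle I,\Theta I\rangle=n\kappa_k$. With $D=P_k-\frac knI$, the expression in parentheses equals
$$\frac{2k}n\langle\Theta I,D\rangle+\langle D,\Theta D\rangle .$$
By (7) and $\|\Theta I\|\le\Lambda\sqrt n$, the first term contributes at most $\Lambda(k/n)^{3/2}$.

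For the second, let $B_a$ be an orthonormal eigenbasis of $\Theta$, with eigenvalues $\lambda_a$. There are at most $n^2$ of them, so Lemma 5 gives $\sum_a|\lambda_a|\le n\|\Theta\|\le\Lambda n^{3/2}$. By (7),
$$\|\mathbf 1_{\Omega_k}\langle D,\Theta D\rangle\|_{q/2}\le\sum_a|\lambda_a|\,\|\mathbf 1_{\Omega_k}\langle B_a,D\rangle\|_q^2\le\Lambda n^{3/2}\frac{k}{n^2}.\qquad∎$$

For small $k$ we need the projected row to be nearly Gaussian. For smooth $h$, let $\|h\|_*$ be the supremum of the operator norms of its first three derivatives.

**Lemma 8.** Let $X$ have the law of one of the rows. There is a measurable function $d_X$ on orthogonal projections of rank $K$ such that
$$|\mathbb Eh(X)-\mathbb Eh(G)|\le d_X(P)\,\|h\|_*\quad\text{whenever }h=h\circ P,$$
and $\|\mathbf 1_{\Omega_K}d_X(P_K)\|_q\le\Lambda K^{3/2}n^{-1/2}$.

*Proof.* Assume $\|h\|_*=1$. Taking $B=yy^{\mathsf T}$ in (7) gives, for fixed $y$,
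$$\bigl\|\mathbf 1_{\Omega_K}|P_Ky|^2\bigr\|_q\le\Lambda\frac Kn|y|^2.\tag{11}$$

For (IND), replace the coordinates by Gaussians one at a time, as in Lindeberg's method. The error is at most
$$C\sum_i|Pe_i|^3\le C\sqrt K\Bigl(\sum_i|Pe_i|^4\Bigr)^{1/2}.$$
The claim follows from (11).

For (LC), replacing $X,G$ by $JX,JG$ costs at most $2|Pe_1|$. Put $U_t=\sqrt t\,JX+\sqrt{1-t}\,JG$, with $G$ independent of $X$, and
$$S=\tfrac12(\tau+\tau^{\mathsf T})-J,\qquad \theta=\operatorname{tr}S/n.$$
By (3) and Gaussian integration by parts, for $0<t<1$,
$$2\frac{d}{dt}\mathbb Eh(U_t)=\mathbb E\langle S,\nabla^2h(U_t)\rangle=\mathbb E\langle PSP-\theta P,\nabla^2h(U_t)\rangle+\mathbb E\,\theta\,\Delta h(U_t).$$
Since $h=h\circ P$, we have $\|\nabla^2h\|\le\sqrt K$ and $|\Delta h|\le K$. Also $\nabla\Delta h$ lies in the range of $P$ and has length at most $K$.

To handle the last term, fix $G$, apply (3) to $(JX)_i\,\Delta h(U_t)$, and sum over $i$. As $|JX|^2-\operatorname{tr}J=|X|^2-n$, this gives
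$$n\,\mathbb E\,\theta\,\Delta h(U_t)=\mathbb E\,(|X|^2-n)\Delta h(U_t)-\sqrt t\;\mathbb E\,X^{\mathsf T}\tau\,\nabla\Delta h(U_t).$$
We may therefore take
$$d_X(P)=2|Pe_1|+\sqrt K\,\mathbb E\|PSP-\theta P\|+\frac{KL}{\sqrt n}+\frac Kn\,\mathbb E|P\tau^{\mathsf T}X|,$$
where the expectations are over $X$ with $P$ fixed.

Substitute $P=P_K$. By Minkowski's integral inequality we may apply (6) and (11) for each fixed value of $X$. The claim follows because $\mathbb E\|S\|\le\Lambda\sqrt n$ and $\mathbb E|\tau^{\mathsf T}X|\le\Lambda n$, by (3). ∎

We now compare Mellin transforms. Let $\operatorname{Re}z=s$ and $|z|\le T$, where $1\le T\le n^{1/4}$. Set $\omega=z(z-1)/2$, $0^z=0$ and $b_n=1$. Define
$$\beta_k=e^{\sigma_k^2\omega/n}\,\mathbb E(nb_k/k)^z,\qquad E_k=\mathbb E_k(Y_k/k)^z-\beta_k .$$
Then $\prod_k\beta_k=\mathbb E\,e^{z(W^*-\log n!)}$.

**Proposition 9.** We have $|E_k|\le\Lambda T^3/k$ almost surely, and
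$$\sum_{k=1}^n\|\mathbf 1_{\Omega_K}E_k\|_{q/2}\le\Lambda T^3K^{1-r/2}.$$

*Proof.* For $u\ge-1$,
$$|(1+u)^z-1-zu-\omega u^2|\le CT^3(|u|^r+|u|^{r+s}).$$
This follows from Taylor's theorem for $|u|\le\frac12$, and from the triangle inequality otherwise. Since $r+s\le q$, (4) gives
$$\mathbb E_k(Y_k/k)^z=1+\frac{\omega}{k^2}\,\mathbb E_k(Y_k-k)^2+O(\Lambda T^3k^{-r/2}).\tag{12}$$
In the same way, $g_k:=\mathbb E(\chi_k^2/k)^z=1+2\omega/k+O(T^3k^{-3/2})$. Also $|g_k|\le C$.

The variable $\chi_k^2$ has the law of $b_k\chi_n^2$ with independent factors. Hence
$$\beta_k=\frac{g_k}{g_n}e^{\sigma_k^2\omega/n}=g_k\,e^{\kappa_k\omega/n}\bigl(1+O(T^3n^{-3/2})\bigr)=1+\omega\Bigl(\frac2k+\frac{\kappa_k}n\Bigr)+O(T^3k^{-3/2}).\tag{13}$$
The almost sure bound follows from (12), (13) and $\mathbb E_k(Y_k-k)^2\le L^2k$.

*Terms with $k>K$.* Here $\Omega_K\subset\Omega_k$. So (12), (13) and Lemma 7 bound the $k$-th term by $\Lambda T^3(k^{-1}n^{-1/2}+k^{-r/2})$. The sum of these terms is at most $\Lambda T^3K^{1-r/2}$.

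*Terms with $k\le K$.* Condition on $\mathcal F_k$. Put $\eta=K^{-2}$ and $d_k=d_{X_k}(P_K)$. Fix a smooth $\chi:\mathbb R\to[0,1]$ that is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. With $y=|P_kx|$, let
$$h(x)=(y^2/k)^z\,\chi(y/\eta)\,\bigl(1-\chi(\eta y)\bigr).$$
Then $h=h\circ P_K$ and $\|h\|_*\le CT^3\eta^{-3-2s}$. Lemma 8 applies to the real and imaginary parts of $h$.

The cutoff near zero changes $\mathbb E_k(Y_k/k)^z$ by at most $\mathbb P(Y_k\le4\eta^2\mid\mathcal F_k)$. By Lemma 8 applied to $1-\chi(y/(2\eta))$, this is at most $C\eta+C\eta^{-3}d_k$.

The cutoff at infinity costs at most $k\eta^2\,\mathbb E_k(Y_k/k)^{s+1}\le\Lambda\eta$. The same bounds hold for $G$, without the term $d_k$. Finally, $|\beta_k-g_k|\le CT^3/n$. Thus
$$|E_k|\le\Lambda T^3\bigl(\eta^{-3-2s}d_k+\eta\bigr).$$
By Lemma 8, these terms contribute at most
$$\Lambda T^3\bigl(K^{17/2+4s}n^{-1/2}+K^{-1}\bigr)\le\Lambda T^3K^{-1/2}.$$
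This suffices because $r\le3$. ∎

## 5. The model variable

The next lemma is the square case of the calculation in [14], with an added Gaussian summand.

**Lemma 10.** The variable $W^*$ has density at most $C$ and variance $O(\log n)$. It satisfies (1).

*Proof.* The density of $\log b_1$ at $\log y$ is at most $C\sqrt{ny}\,e^{-(n-3)y/2}\le C$. Convolution preserves this bound.

Let $\psi=\Gamma'/\Gamma$. The $j$-th cumulant of $\sum_k\log b_k$ is
$$\sum_{k=1}^n\bigl[\psi^{(j-1)}(k/2)-\psi^{(j-1)}(n/2)\bigr].$$
The function $f(x)=(x-1)\psi(x)-x$ satisfies $f(x+1)-f(x)=\psi(x)$. Hence
$$\sum_{k=1}^n\psi(\tfrac k2+z)=f(\tfrac{n+1}2+z)+f(\tfrac{n+2}2+z)-f(\tfrac12+z)-f(1+z).$$
Evaluate this identity and its first two derivatives at $z=0$. Use Stirling's expansions and the values
$$\psi(1)=-\gamma,\quad\psi(\tfrac12)=-\gamma-2\log2,\quad\psi'(1)=\tfrac{\pi^2}6,\quad\psi'(\tfrac12)=\tfrac{\pi^2}2,\quad\psi''(\tfrac12)=-14\zeta(3).$$
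The first three cumulants of $W^*$ are then
$$\mu_*=\mu+O(1/n),\qquad v_*=v+O(1/n),\qquad -\mathcal A_*=-\mathcal A+O(1/n).$$

Let $\varphi$ be the characteristic function of $W^*-\mu_*$. Since $|\psi'''(a+it)|\le\psi'''(a)$, the fourth derivative of $\log\varphi$ is bounded uniformly in $n$. So for $|t|\le1$,
$$\varphi(t)=e^{-v_*t^2/2}\bigl(1+i\mathcal A_*t^3/6+O(t^4)\bigr).$$
For larger frequencies, the product formula for the gamma function gives
$$|\mathbb E\,b_k^{it}|^2=\prod_{l\ge0}\frac{1+t^2/(n/2+l)^2}{1+t^2/(k/2+l)^2}.$$
This is nonincreasing in $|t|$. Therefore $|\varphi(t)|\le|\varphi(1)|\le C/n$ for all $|t|\ge1$. Esseen's smoothing inequality with cutoff $n$ now gives (1), with error $O(v^{-2}+n^{-1}\log n)$. ∎

## 6. Proofs of the theorems

Put $\Pi_k=\prod_{j>k}(Y_j/j)^z$. Then $\Pi_n=1$, $\Pi_0=(\det A^2/n!)^z$, and
$$\mathbb E\Pi_{k-1}=\beta_k\,\mathbb E\Pi_k+\mathbb E[\Pi_kE_k].\tag{14}$$

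**Proof of Theorem 2.** Work in regime A with $z=it$ and $|t|\le T=n^{\delta/252}$. Here $|\Pi_k|\le1$ and $|\beta_k|\le1$. By (14), Proposition 9 and (5),
$$\bigl|\mathbb E[e^{itW};W>-\infty]-\mathbb Ee^{itW^*}\bigr|\le\sum_k\mathbb E|E_k|\le\Lambda T^3\bigl(K^{-\delta/4}+\mathbb P(\Omega_K^c)\bigr)\le\Lambda T^{-1/2}.$$

We smooth on bounded intervals, because $A$ may be singular. Let $I$ be an interval of length at most $2n$, and put $\ell=T^{-1/2}$. Enlarge or shrink $I$ by $\ell/2$ at each end, and convolve its indicator with the uniform density on $[-\ell/2,\ell/2]$. This gives functions $g_-\le\mathbf 1_I\le g_+$ with
$$\int(g_+-g_-)\le2\ell,\qquad |\widehat g_\pm(t)|\le\min\Bigl(3n,\frac2{|t|},\frac4{\ell t^2}\Bigr).$$
Fourier inversion and the density bound in Lemma 10 give
$$|\mathbb P(W\in I)-\mathbb P(W^*\in I)|\le C\ell+\Lambda T^{-1/2}+\frac C{\ell T}\le\Lambda n^{-\delta/504}.$$
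Apply this first to $I_0=[\mu_*-n,\mu_*+n]$. By Chebyshev's inequality for $W^*$, both variables lie outside $I_0$ with probability at most $\Lambda n^{-\delta/504}$. Then apply it to $I_0\cap(-\infty,x]$. This proves the theorem for every $c<\delta/504$. ∎

**Proof of Theorem 3.** Work in regime B with $z=s$ and $T=\max(1,s)$.

We first need a crude bound. For $u\ge-1$,
$$(1+u)^{2s}\le1+2su+C(u^2+|u|^{2+2s}).$$
Use (4) with the fixed exponent $2+2s$, for which the constant is $C\log n$. This gives $\mathbb E_k(Y_k/k)^{2s}\le(1+C\log^2n/k)^{1+s}$. Hence $\|\Pi_k\|_2\le\exp(C\log^3n)$.

Put $\varepsilon_k=e\,\|\mathbf 1_{\Omega_K}E_k\|_{q/2}$, so that $\sum_k\varepsilon_k\le\Lambda K^{-1/2}$. By Markov's inequality and (5), $\mathbb P(|E_k|>\varepsilon_k)\le2e^{-q/2}$. Since $|E_k|\le\Lambda$, Cauchy–Schwarz gives
$$|\mathbb E[\Pi_kE_k]|\le\varepsilon_k\,\mathbb E\Pi_k+\Lambda\exp\bigl(C\log^3n-\tfrac14\log^4n\bigr).$$
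By (13), the $\beta_k$ are bounded below by a positive constant and equal $1+O(1/k)$. So all their partial products are at least $n^{-C}$.

Set $a_k=\mathbb E\Pi_k/\prod_{j>k}\beta_j$. Then $a_n=1$, and (14) gives
$$|a_{k-1}-a_k|\le C\varepsilon_ka_k+n^{-2}.$$
It follows that $a_0=1+O(\Lambda K^{-1/2})$. Finally, (13) gives
$$\prod_k\beta_k=\bigl(1+O(n^{-1/2})\bigr)\,e^{(\sigma^2-2)\omega}\prod_kg_k,$$
and $k^sg_k=2^s\,\Gamma(k/2+s)/\Gamma(k/2)$. ∎

**Proof of Theorem 4.** Expansion (1) follows from Theorem 2 and Lemma 10.

For part 1, (1) shows that the relevant distribution function equals
$$\Phi(x)+\frac{\sigma^2+c_0}{2\sqrt{2\log n}}\,\phi(x)+O\Bigl(\frac1{\log n}\Bigr)$$
uniformly in $x$. Part 2 follows from $\sup_x|(x^2-1)\phi(x)|=\phi(0)$.

For part 3, let $\lambda=\mathcal A/(6v^{3/2})$, and let $F$ be the left side of (1). We must minimize $\sup_x|F(x)-\Phi(a+bx)|$ over $a\in\mathbb R$ and $b>0$. By part 2, only pairs with $\sup_x|\Phi(a+bx)-\Phi(x)|\le C\lambda$ matter. Taking $x=0$ and $x=1$ shows that these satisfy $|a|+|b-1|\le C\lambda$.

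For such pairs, $\Phi(a+bx)=\Phi(x)+(a+(b-1)x)\phi(x)+O(\lambda^2)$ uniformly in $x$. The infimum is therefore
$$\lambda\min_{\alpha,\beta\in\mathbb R}\ \sup_x|(x^2-\alpha-\beta x)\phi(x)|+O(v^{-2}).$$
By symmetry and convexity we may take $\beta=0$. A negative $\alpha$ is worse than $\alpha=0$. For $\alpha\ge0$, the extrema are at $x=0$ and $x^2=\alpha+2$, so the supremum is $\phi(0)\max(\alpha,2e^{-1-\alpha/2})$. Its minimum is $\alpha_0\phi(0)$. Finally, $\lambda\phi(0)\sim C_*(\log n)^{-3/2}$. ∎

**Proof of Theorem 1.** Let $p_0,\dots,p_d$ be the vertices and put $n=d+1$. Take $A$ with rows $(1,\Sigma^{-1/2}(p_i-\mathbb Ep_i))$. These rows are (LC), and
$$d!\,V=\sqrt{\det\Sigma}\;|\det A|,\qquad \sigma^2=\frac dn\sigma_\nu^2=\sigma_\nu^2+O(1/d).$$
The second assertion follows from part 1 of Theorem 4. For the first, take $s=\frac12$ in Theorem 3. The gamma product telescopes to
$$\frac{2^{n/2}\,\Gamma(\frac{n+1}2)}{\sqrt\pi}=\bigl(1+O(1/n)\bigr)\Bigl(\frac2{\pi n}\Bigr)^{1/4}\sqrt{n!}.$$
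Multiplying by $e^{(2-\sigma^2)/8}\sqrt{\det\Sigma}/d!$ gives the stated formula. ∎

## References

1. D. Alonso-Gutiérrez, F. Besau, J. Grote, Z. Kabluchko, M. Reitzner, C. Thäle, B.-H. Vritsiou, E. Werner, *Asymptotic normality for random simplices and convex bodies in high dimensions*, arXiv:1906.02471.
2. Z. Bao, G. Pan, W. Zhou, *The logarithmic law of random determinant*, Bernoulli 21 (2015).
3. S. Brazitikos, A. Giannopoulos, P. Valettas, B.-H. Vritsiou, *Geometry of Isotropic Convex Bodies*, AMS, 2014.
4. G. Cipolloni, B. Landon, *Gaussian multiplicative chaos for i.i.d. matrices*, arXiv:2605.29962.
5. T. Courtade, M. Fathi, A. Pananjady, *Existence of Stein kernels under a spectral gap, and discrepancy bounds*, Ann. Inst. H. Poincaré Probab. Statist. 55 (2019).
6. J. Grote, Z. Kabluchko, C. Thäle, *Limit theorems for random simplices in high dimensions*, arXiv:1708.00471.
7. J. Heiny, S. Johnston, J. Prochno, *Thin-shell theory for rotationally invariant random simplices*, arXiv:2103.11872.
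8. B. Klartag, *Logarithmic bounds for isoperimetry and slices of convex sets*, Ars Inveniendi Analytica (2023).
9. B. Klartag, J. Lehec, *Thin-shell bounds via parallel coupling*, arXiv:2507.15495.
10. V. Klee, *What is the expected volume of a simplex whose vertices are chosen at random from a given convex body?*, Amer. Math. Monthly 76 (1969).
11. S.-H. Liu, Q.-M. Shao, H. Shi, J.-Y. Xu, *Universality transitions in the logarithmic law of random determinants beyond the fourth moment*, arXiv:2609.11688.
12. H. H. Nguyen, V. Vu, *Random matrices: Law of the determinant*, Ann. Probab. 42 (2014), 146–167.
13. E. Rio, *Moment inequalities for sums of dependent random variables under projective conditions*, J. Theoret. Probab. 22 (2009).
14. H. Zhao, *Sharp Berry–Esseen bounds for the log determinant of a Gaussian sample correlation matrix*, arXiv:2608.12242.
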